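\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}

\title{Conical metrics of constant positive $Q$-curvature\\
and arbitrary volume in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal metrics on $\R^n$, $n\geq3$, with constant positive $Q$-curvature and a conical point of order $\alpha>-1$ correspond to solutions of
\[
(-\Delta)^{n/2}u=|x|^{n\alpha}e^{nu}\quad\text{on }\R^n,\qquad
\Lambda:=\int_{\R^n}|x|^{n\alpha}e^{nu}dx<\infty .
\]
For $n=3,4$ the volume $\Lambda$ is bounded if $\alpha=0$ or if $u$ is radial. Hyder, Mancini and Martinazzi asked whether it can be arbitrarily large otherwise. We prove that for every $n\geq3$ and every $\alpha\neq0$, each value $\Lambda\in(0,\infty)$ is attained. Our solutions consist of bubbles near the zeros of a Laguerre polynomial, together with a distant Gaussian part that carries the remaining volume. Reversing the sign of the bubbles' interaction leads to a repulsive problem which, like the negative curvature problem of K\"onig and Wang, has no volume threshold.
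\end{abstract}

\section{Introduction}

A basic question about conformally flat metrics of constant $Q$-curvature is which volumes they can have. We consider it for the equation
\begin{equation}\label{main}
(-\Delta)^{n/2}u=|x|^{n\alpha}e^{nu}\quad\text{on }\R^n,\qquad
\Lambda=\int_{\R^n}|x|^{n\alpha}e^{nu}dx<\infty,
\end{equation}
where $\alpha>-1$. If $u$ is a solution, the metric $|x|^{2\alpha}e^{2u}|dx|^2$ has volume $\Lambda$, a conical singularity of order $\alpha$ at the origin, and $Q$-curvature $1$ elsewhere. We set $\Lambda_1:=(n-1)!|\mathbb S^n|$ and $\gamma_n:=\Lambda_1/2$, so that $\gamma_n^{-1}\ln(1/|x|)$ is a fundamental solution of $(-\Delta)^{n/2}$. The equation is understood in the sense of distributions. For odd $n$ one requires $(1+|x|)^{-2n}u\in L^1(\R^n)$ and tests with Schwartz functions. Solutions are continuous, and smooth away from the origin \cite[Theorem 2.1]{HMM}.

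For $n=2$ the volume must equal $\Lambda_1(1+\alpha)$, see \cite{PT}. For $n\geq3$ and $\alpha=0$ the answer depends on the dimension. Lin \cite{Lin} for $n=4$, and Jin, Maalaoui, Martinazzi and Xiong \cite{JMMX} for $n=3$, proved that $\Lambda\leq\Lambda_1$. All values in $(0,\Lambda_1]$ occur \cite{CC,WY,JMMX}. For $n\geq5$ every $\Lambda>0$ occurs, as Hyder \cite{H} showed after work of Martinazzi \cite{M} and Huang and Ye \cite{HY}. The case of general $\alpha$ was studied by Hyder, Mancini and Martinazzi, whose results we now recall.

\medskip
\noindent\textbf{Theorem A} \cite[Theorem 1.1]{HMM}. \textit{Every solution of \eqref{main} has the form $u=v+p$, where $p$ is a polynomial of degree at most $n-1$ which is bounded from above, and
\[
v(x)=\frac1{\gamma_n}\int_{\R^n}\ln\Big(\frac{1+|y|}{|x-y|}\Big)|y|^{n\alpha}e^{nu(y)}dy,
\qquad \lim_{|x|\to\infty}\frac{v(x)}{\ln|x|}=-\frac{\Lambda}{\gamma_n}.
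\]
If $p$ is constant, then $\Lambda=\Lambda_1(1+\alpha)$.}

\medskip
\noindent\textbf{Theorem B} \cite[Theorems 1.2, 1.3, Proposition 1.1 and Section 4]{HMM}. \textit{Let $n\geq3$ and $\alpha>-1$. For $0<\Lambda<\Lambda_1(1+\alpha)$, problem \eqref{main} has a radial solution with $p=-|x|^2+\mathrm{const}$. For $\Lambda=\Lambda_1(1+\alpha)$ it has a radial solution with $p$ constant. It also has a solution for every $\Lambda\in(0,\Lambda_1)$. If $n\in\{3,4\}$, all radial solutions satisfy $\Lambda\leq\Lambda_1(1+\alpha)$.}

\medskip
In \cite[Section 1.1]{HMM} the existence of solutions with arbitrarily large $\Lambda$ is posed as an open problem. The authors expect radial solutions of any volume when $n\geq5$. They ask whether, for $\alpha\neq0$, nonradial solutions can have arbitrarily large volume already in dimensions $3$ and $4$.

Solutions with constant $p$ have since been studied in detail, for instance by Fang and Ma \cite{FM} and by Li, Li, Wei and Yang \cite{LLWY}. Some of them are nonradial \cite{LLWY}, but by Theorem A they all have the same volume. K\"onig and Laurain \cite{KL} obtained every volume by allowing an essential singularity at the origin, which \eqref{main} excludes. To our knowledge, no solution of \eqref{main} with $n\in\{3,4\}$ and $\Lambda>\Lambda_1\max\{1,1+\alpha\}$ has been found so far. Our first result answers the question, and shows moreover that no volume is omitted.

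\begin{theorem}\label{T1}
Let $n\geq3$, $\alpha>-1$ and $\alpha\neq0$. Then \eqref{main} has a solution for every $\Lambda\in(0,\infty)$. It can be chosen so that $p$ is quadratic with negative definite Hessian.
\end{theorem}

Together with the results for $\alpha=0$, this determines the set of volumes for all $n\geq3$ and $\alpha>-1$. It is $(0,\Lambda_1]$ if $(n,\alpha)$ equals $(3,0)$ or $(4,0)$, and $(0,\infty)$ in every other case. In particular, an arbitrarily weak conical point of either sign destroys Lin's bound.

Theorem \ref{T1} follows from a more precise statement. Write $x=(x',x'')\in\R^2\times\R^{n-2}$ and identify $\R^2\times\{0\}$ with $\C$. Recall that the Laguerre polynomial $L_M^{(-\alpha-1)}$ is, up to a factor, the unique polynomial $q$ of degree $M$ with $zq''-(\alpha+z)q'+Mq=0$.

\begin{theorem}\label{T2}
Let $n\geq3$, $\alpha>-1$, $\alpha\neq0$ and $\Lambda>0$. If $\alpha$ is an integer, assume $\Lambda\geq\Lambda_1(1+\alpha)$. Write $\Lambda/\Lambda_1=M+\mu_*$ with $M$ an integer and $0\leq\mu_*<1$, and put
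\begin{equation}\label{pa}
p_a(x):=x_1-a|x'|^2-A|x''|^2,\qquad
A:=\begin{cases}a&\text{if }\mu_*>0,\\ a^{-3}&\text{if }\mu_*=0.\end{cases}
\end{equation}
Then for every sufficiently small $a>0$, problem \eqref{main} has a solution $u_a$ of volume $\Lambda$ with
\[
u_a(x)=p_a(x)-\frac{\Lambda}{\gamma_n}\ln|x|+C_a+o(1)\qquad\text{as }|x|\to\infty .
\]
If $\zeta_1,\dots,\zeta_M\in\C$ are the zeros of $L_M^{(-\alpha-1)}$, counted with multiplicity, then
\begin{equation}\label{limit}
\lim_{a\to0}\int_{\R^n}\varphi\,|x|^{n\alpha}e^{nu_a}dx=\Lambda_1\sum_{i=1}^M\varphi(\zeta_i)
\qquad\text{for all }\varphi\in C_c(\R^n).
\end{equation}
\end{theorem}

The proof has a parallel in the negative curvature problem. K\"onig and Wang \cite{KW} showed that singular metrics of constant negative $Q$-curvature exist with every volume and with prescribed polynomial part. They absorb the polynomial and the singularity into a weight and eliminate the additive constant by normalizing the volume. The logarithmic interaction is then repulsive, so their functional is coercive however large the volume is.

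In \eqref{main} the interaction is attractive. Suppose, however, that the volume is packed into bubbles at points $z_1,\dots,z_M\in\C$. What remains of the equation is a balance of forces, which for $p=x_1$ reads
\begin{equation}\label{balance}
\frac{\alpha}{z_i}+1-\sum_{j\neq i}\frac2{z_i-z_j}=0,\qquad i=1,\dots,M .
\end{equation}
Such a balance is unchanged when all forces are reversed, so it also describes a repulsive system. For $\alpha<0$, \eqref{balance} is solved by minimizing
\[
\sum_i(z_i+\alpha\ln z_i)-2\sum_{i<j}\ln|z_i-z_j|\qquad\text{over }0<z_1<\dots<z_M ,
\]
and this function is coercive for every $M$. This is the classical electrostatic problem of Stieltjes, whose solution consists of Laguerre zeros \cite[\S6.7]{Sz}. For noninteger $\alpha>0$ the equilibrium survives in the complex plane.

Three difficulties remain. First, $x_1$ is not bounded from above, and bubbles only account for volumes near multiples of $\Lambda_1$. The quadratic term in \eqref{pa} deals with both points. It creates a distant maximum of $p_a$, where we store the rest of the volume by solving a volume-normalized equation as in \cite{KW}. Second, for integer $\alpha$ the Laguerre polynomial has a zero of order $1+\alpha$ at the origin. If $\alpha\geq2$, the same quadratic term splits this zero into a small, almost regular polygon. If $\alpha=1$, we place a conical bubble there instead. Third, when $\Lambda/\Lambda_1$ is an integer, each bubble has to carry slightly less than its limiting volume. This is the purpose of the large coefficient $A$.

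Gluing bubbles at an equilibrium of point charges is a well-known method in dimension two \cite{BP,DKM,EGP}, where polygons at a conical point of integer order are also familiar \cite{KuL,BT}. The nondegeneracy of the conical bubble is due to Li, Li, Wei and Yang \cite{LLWY}.

Section 2 treats the bubbles, the distant part and the point configurations separately. Section 3 joins them by one application of Schauder's theorem. Section 4 is an appendix on nondegeneracy.

Throughout, $n\geq3$ and $\jy:=(1+|y|^2)^{1/2}$. The letters $c,C$ denote positive constants depending only on $n,\alpha,\Lambda$. A function on $\R^n$ is called \emph{even} if it is invariant under $x''\mapsto-x''$.

\section{Preliminary steps}

Define
\[
\cL f(x):=2n\int_{\R^n}\ln\frac1{|x-y|}\,f(y)\,dy .
\]
We shall solve
\begin{equation}\label{int}
f=\kappa\,|x|^{n\alpha}e^{np_a+\cL f},\qquad \int_{\R^n}f\,dx=\Lambda/\Lambda_1,
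\end{equation}
for some $\kappa>0$, with $\cL f$ continuous and of logarithmic growth. Since $(-\Delta)^{n/2}p_a=0$ and $(-\Delta)^{n/2}\cL f=n\Lambda_1f$, the function
\begin{equation}\label{ua}
u_a:=p_a+\tfrac1n\big(\cL f+\ln(\kappa\Lambda_1)\big)
\end{equation}
then solves \eqref{main}, and $|x|^{n\alpha}e^{nu_a}=\Lambda_1f$.

\subsection{Bounds on $\cL$ and three radial profiles}

Let $Y$ be the Banach space of continuous functions $g$ on $\R^n$ with $\|g\|:=\sup\jy^{n+9/4}|g(y)|<\infty$.

\begin{lemma}\label{Lpot}
If $g\in Y$ and $m=\int g$, then $\cL g\in C^2(\R^n)$, $|\cL g|\leq C\|g\|\ln(2+|y|)$, $|\nabla\cL g|\leq C\|g\|$, and
\begin{equation}\label{far}
\big|D^j\big(\cL g+2nm\ln|y|\big)\big|\leq C\|g\|\,|y|^{-j-1}\qquad\text{for }|y|\geq1,\ j=0,1,2 .
\end{equation}
Moreover,
\begin{equation}\label{sym}
\int g\,\nabla\cL g\,dy=0,\qquad \int g\;y\cdot\nabla\cL g\,dy=-nm^2 .
\end{equation}
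\end{lemma}

\begin{proof}
As $n\geq3$, the derivatives of $\ln|y|$ up to order two are locally integrable. This gives the regularity and the bounds on $B_1$. For $|y|\geq1$ we have to estimate $\int|D_y^j\ln(|y|/|y-\tilde y|)|\,|g(\tilde y)|\,d\tilde y$. On $|\tilde y|\leq|y|/2$ the kernel is at most $C|\tilde y||y|^{-j-1}$. By scaling, the remaining region contributes at most $C\|g\||y|^{-j-9/4}$. This proves \eqref{far} and the global bounds. The identities \eqref{sym} follow by symmetrizing the double integrals.
\end{proof}

For $\theta\in\{0,1\}$ we fix a radial function $U_\theta$ with
\begin{equation}\label{U}
U_\theta=\kappa_\theta|y|^{n\theta}e^{\cL U_\theta},\qquad \int U_\theta=1+\theta,\qquad
U_\theta\leq C\jy^{-n(2+\theta)},
\end{equation}
where $\kappa_\theta>0$. For $\theta=0$ we take the standard bubble $U_0=2^n|\mathbb S^n|^{-1}\jy^{-2n}$. For $\theta=1$ we take $U_1=|y|^ne^{nu}/\Lambda_1$, where $u$ is the radial solution of Theorem B with $\alpha=1$ and constant $p$. Theorem A shows that $U_1\in Y$, and then \eqref{far} gives the stated decay. If $\mu_*>0$, Theorem B with $\alpha=0$ also provides a positive radial $V\in Y$ with
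\begin{equation}\label{V}
V=\mathrm{const}\cdot e^{-n|y|^2+\cL V},\qquad\int V=\mu_* .
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{Lnd}
Let $g\in Y$.
\begin{enumerate}
\item[(i)] If $g=U_0\cL g$, then $g$ is a linear combination of $\partial_1U_0,\dots,\partial_nU_0$.
\item[(ii)] If $g=U_1\cL g$, then $g=0$.
\item[(iii)] If $g=V(\cL g+\mathrm{const})$ and $\int g=0$, then $g=0$.
\end{enumerate}
\end{lemma}

\subsection{Perturbation of the profiles}

Put $Z(y):=y/\jy^2$, $\nu_0:=1/4$ and $\nu_1:=1$. Let $\mathcal W_\theta$ be the space of continuous functions $w$ with $\|w\|_\theta:=\sup\jy^{-\nu_\theta}|w|<\infty$.

\begin{lemma}\label{Lbub}
Let $\theta\in\{0,1\}$. On a neighborhood of $1$ in $\mathcal W_\theta$ there is a continuous map $w\mapsto(F,\ell)\in Y\times\R^n$ such that
\[
F=\kappa_\theta\,w\,|y|^{n\theta}e^{\cL F+\ell\cdot Z},\qquad
\int yF\,dy=0\ \text{ if }\theta=0,\qquad \ell=0\ \text{ if }\theta=1,
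\]
and
\begin{equation}\label{bubest}
\|F-U_\theta\|+|\ell|\leq C\|w-1\|_\theta,\qquad |y|^{n\theta}e^{\cL F+\ell\cdot Z}\leq C\jy^{-n-5/2}.
\end{equation}
If $w$ is even, then $F$ is even and $\ell''=0$.
\end{lemma}

\begin{proof}
Write $U=U_\theta$ and $F=U+g$. We look for zeros of
\[
(g,\ell,w)\mapsto\Big(U+g-wUe^{\cL g+\ell\cdot Z},\ \int yg\,dy\Big)\in Y\times\R^n,
\]
where $\ell$ and the second component are dropped if $\theta=1$. For small $\|g\|$ we have $e^{|\cL g|}\leq C\jy^{1/4}$. By \eqref{U} and $n\geq3$, it follows that $\jy^{\nu_\theta}Ue^{\cL g+\ell\cdot Z}\leq C\jy^{-n-5/2}$ for $|\ell|\leq1$. Each derivative in $(g,\ell)$ costs at most a factor $C\ln(2+|y|)$, so the map is smooth near $(0,0,1)$. Its derivative in $(g,\ell)$ at that point is
\[
(g,\ell)\mapsto\Big(g-U\cL g-U\,\ell\cdot Z,\ \int yg\,dy\Big).
\]
This is a compact perturbation of the identity, by Lemma \ref{Lpot} and the Arzel\`a--Ascoli theorem. For $\theta=1$ it is injective by Lemma \ref{Lnd}(ii).

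For $\theta=0$, let $(g,\ell)$ be in the kernel. Multiply the first component by $\cL\partial_jU=\partial_jU/U=-2nZ_j$ and integrate. As $\cL$ is symmetric, we get $\int UZ_j\,\ell\cdot Z=0$ for all $j$, so $\ell=0$. Lemma \ref{Lnd}(i) and $\int yg=0$ then give $g=0$.

The implicit function theorem now applies. Evenness follows from local uniqueness.
\end{proof}

Fix $s\in(1,2)$ with $s\alpha>-1$, and set $\|W\|_*:=\|e^{-|y|^2}W\|_{L^s(\R^n)}$. For $0<\tau\leq1$ let
\[
\Theta_\tau y:=(y',\tau y''),\qquad
\cL_\tau G(y):=2n\int\ln\frac1{|\Theta_\tau(y-\tilde y)|}\,G(\tilde y)\,d\tilde y .
\]

\begin{lemma}\label{Lres}
Let $\tau=1$ if $\mu_*>0$, and let $\tau\in(0,1]$ be arbitrary if $\mu_*=0$. There are $c,C$, independent of $\tau$, such that for $|\mu-\mu_*|+\|W-1\|_*<c$ the equation
\[
G=\mathcal Z^{-1}We^{-n|y|^2+\mu\cL_\tau G},\qquad
\mathcal Z:=\int We^{-n|y|^2+\mu\cL_\tau G}dy,
\]
has a solution with $C^{-1}\leq\mathcal Z\leq C$ and $|\cL_\tau G|\leq C\ln(2+|y|)$. The number $\mathcal Z$ and the function $\cL_\tau G\in C_{\rm loc}(\R^n)$ depend continuously on $(\mu,W)$. If $W$ is even, so is $G$.
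\end{lemma}

\begin{proof}
Let $X$ be the space of continuous $\phi$ with norm $\sup|\phi|/\jy$, and let $X_1$ be the space of $G$ with norm $\|e^{|y|^2}G\|_{L^s}$. Since $|y_1|\leq|\Theta_\tau y|\leq|y|$, H\"older's inequality gives
\[
|\cL_\tau G|\leq C\|G\|_{X_1}\ln(2+|y|)
\]
uniformly in $\tau$. For fixed $\tau$ it also gives local equicontinuity, so $\cL_\tau:X_1\to X$ is compact. As $n>2$, the map
\[
\mathcal G(\phi,W):=We^{-n|y|^2+\phi}\Big/\int We^{-n|y|^2+\phi}dy\ \in X_1
\]
is smooth near $(\phi,1)$ for each $\phi\in X$. We have to solve $\phi=\mu\cL_\tau\mathcal G(\phi,W)$.

If $\mu_*=0$, the right side is a contraction of a small ball around $0$, uniformly in $\tau$. If $\mu_*>0$, then $\phi=\cL V$ is a solution for $(\mu,W)=(\mu_*,1)$. The linearization there is
\[
\phi\mapsto\phi-\cL\big(V(\phi-\bar\phi)\big),\qquad\bar\phi:=\mu_*^{-1}\int V\phi .
\]
This is a compact perturbation of the identity. It is injective by Lemma \ref{Lnd}(iii) applied to $g=V(\phi-\bar\phi)$, so the implicit function theorem applies. In both cases evenness follows from local uniqueness.
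\end{proof}

\subsection{Equilibrium configurations}

Following Stieltjes, we describe points $z_1,\dots,z_k\in\C$ by the polynomial $q(z)=\prod(z-z_i)=\sum c_jz^j$. Given $\sigma\in\R$, put
\[
Tq:=(\sigma+z)q'-zq''-kq .
\]
If the zeros are simple and nonzero, then
\begin{equation}\label{stieltjes}
Tq(z_i)=z_iq'(z_i)S_i,\qquad S_i:=\frac{\sigma}{z_i}+1-\sum_{1\leq j\leq k,\ j\neq i}\frac2{z_i-z_j}.
\end{equation}
For $E=\sum_{j<k}E_jz^j$, the equation $Tq=E$ reads
\begin{equation}\label{rec}
(k-j)c_j=(j+1)(\sigma-j)c_{j+1}-E_j\quad(0\leq j<k),\qquad c_k=1 .
\end{equation}
It therefore has exactly one monic solution of degree $k$. The solution $q^0=\sum c^0_jz^j$ for $E=0$ is a multiple of $L_k^{(-\sigma-1)}$. Its nonzero zeros are simple, by uniqueness for the differential equation $Tq=0$.

\begin{lemma}\label{Lconf}
Assume that $\sigma\notin\{0,1,2,\dots\}$, or that $\sigma$ is an integer with $2\leq\sigma\leq k-1$. For small $a>0$ there are nonempty compact convex sets $\cQ_a$ of monic complex polynomials of degree $k$, converging to $\{q^0\}$ as $a\to0$, such that the following holds for each $q\in\cQ_a$.
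\begin{enumerate}
\item[(i)] The zeros satisfy $ca\leq|z_i|\leq C$ and $|z_i-z_j|\geq ca$ for $i\neq j$. If $\sigma<0$, then $|z_i|\geq c$.
\item[(ii)] Let $\omega_i=2a\bar z_i+b+b_i$, where $|b|\leq a^{1/2}$ and $|b_i|\leq a^{3/2}|z_i|$. Then the monic solution $\tilde q$ of degree $k$ of
\begin{equation}\label{qtilde}
T\tilde q=E:=\sum_{i=1}^kz_i\omega_i\frac{q(z)}{z-z_i}
\end{equation}
belongs to $\cQ_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case (i):} $\sigma\notin\{0,1,2,\dots\}$. By \eqref{rec} we have $c_0^0\neq0$, so all zeros of $q^0$ are simple and nonzero. Let $\cQ_a$ be given by $|c_j-c_j^0|\leq a^{1/4}$ for $j<k$. Since $E_j=O(a^{1/2})$, both assertions follow.

\smallskip
\textbf{Case (ii):} $N:=\sigma+1$ is an integer with $3\leq N\leq k$. Now \eqref{rec} gives $q^0=z^N\hat q$ with $\gamma:=\hat q(0)\neq0$. Define negative numbers $\beta_j$ and a radius $r$ by
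\[
\beta_{N-1}:=-\frac{2N}{k-N+1},\qquad
\beta_j:=\frac{(j+1)(\sigma-j)}{k-j}\beta_{j+1}\quad(0\leq j\leq N-2),\qquad
r^{N-2}:=a|\beta_0| .
\]
Thus $ar^2\beta_0=-r^N$, $r\to0$ and $r\geq ca$. Let $\cQ_a$ be given by
\[
|c_j-c_j^0|\leq a^{1/4}\quad(N\leq j<k),\qquad
\Big|\frac{c_j}{ar^2\gamma\beta_j}-1\Big|\leq\frac12\quad(0\leq j<N).
\]
All estimates below are uniform on $\cQ_a$. With $t:=c_0/(ar^2\gamma\beta_0)$ we have, coefficientwise,
\[
\frac{q(r\zeta)}{\gamma r^N}=\zeta^N-t+o(1).
\]
Hence $q$ has $N$ small zeros, of the form $r(\zeta+o(1))$ where $\zeta$ runs over the $N$-th roots of $t$. Its other zeros tend to those of $\hat q$. This proves (i).

As before $E_j=O(a^{1/2})$, so $|\tilde c_j-c_j^0|\leq a^{1/4}$ for $j\geq N$. For $j<N$ we write
\[
E=b\,(zq'-kq)+\sum_i\big(2a|z_i|^2+z_ib_i\big)\frac{q}{z-z_i}.
\]
The coefficients of $zq'-kq$ of degree less than $N$ are $O(ar^2)$. The same holds for $q/(z-z_i)$ if $z_i$ is not a small zero. These terms therefore contribute $o(ar^2)$ to $E_j$. For a small zero, $q/(z-z_i)\to z^{N-1}\hat q$ and $2a|z_i|^2+z_ib_i=2ar^2(|t|^{2/N}+o(1))$. Consequently
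\[
E_{N-1}=2N\gamma ar^2\big(|t|^{2/N}+o(1)\big),\qquad E_j=o(ar^2)\quad(j<N-1).
\]
By \eqref{rec}, $\tilde c_j=ar^2\gamma\beta_j(|t|^{2/N}+o(1))$ for all $j<N$. Since $\frac12\leq|t|\leq\frac32$ and $2/N<1$, the number $|t|^{2/N}$ lies in a fixed compact subinterval of $(\frac12,\frac32)$. Hence $\tilde q\in\cQ_a$.
\end{proof}

The zeros are simple on the convex set $\cQ_a$, so we can and do label them continuously.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Assume the hypotheses of Theorem \ref{T2}. We choose the bubbles as follows.
\begin{itemize}
\item If $\alpha\neq1$, let $\sigma:=\alpha$, $k:=M$ and $I:=\{1,\dots,k\}$.
\item If $\alpha=1$, let $\sigma:=-3$, $k:=M-2$, $I:=\{0,1,\dots,k\}$ and $z_0:=0$.
\end{itemize}
Lemma \ref{Lconf} applies in both cases, with $\cQ_a=\{1\}$ if $k=0$. Put $\theta_0:=1$ and $\theta_i:=0$ for $i\geq1$, so that $\sum_{i\in I}(1+\theta_i)=M$. Let
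\[
J:=[\mu_*-a,\mu_*+a]\quad\text{if }\mu_*>0,\qquad J:=[e^{-2/a},a]\quad\text{if }\mu_*=0 .
\]
Let $\mathcal B$ be the set of even $g\in Y$ with $\|g\|\leq1$. Our unknowns are
\[
(q,\mu,(d_i),(g_i))\in\mathcal C:=\cQ_a\times J\times[a^K,a^{-K}]^I\times\mathcal B^I,
\]
where $K\geq1$ is fixed below. All estimates hold uniformly on $\mathcal C$ once $a$ is small in terms of $K$, and their constants do not depend on $K$.

Given a point of $\mathcal C$, let $z_1,\dots,z_k$ be the zeros of $q$, and set
\begin{gather*}
\eps:=\mu^{1/n}e^{-1/(4a)},\qquad \delta_i:=d_i\,\eps^{1/(1+\theta_i)},\qquad R_i:=a^2/\delta_i,\\
F_i:=U_{\theta_i}+\eps^{1/10}g_i,\qquad m_i:=\int F_i,\qquad
f_i(x):=\delta_i^{-n}F_i\Big(\frac{x-z_i}{\delta_i}\Big).
\end{gather*}
Since $e^{-C/a}\leq\eps\leq e^{-1/(4a)}$, we have
\begin{equation}\label{small}
\delta_i\leq R_i^{-1}\leq\eps^{4/9},\qquad |m_i-1-\theta_i|\leq C\eps^{1/10},\qquad
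\delta_i^{\,1+\theta_i-m_i}=1+o(1).
\end{equation}
Moreover $\cL f_i(z_i+\delta_iy)=\cL F_i(y)-2nm_i\ln\delta_i$. Hence \eqref{far} yields
\begin{equation}\label{fari}
\big|D^j\big(\cL f_i+2nm_i\ln|x-z_i|\big)\big|\leq C\delta_i|x-z_i|^{-j-1}
\qquad\text{for }|x-z_i|\geq a^2,\ j=0,1,2 .
\end{equation}
Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. Put $\chi_i(x):=\chi((x-z_i)/a^2)$ and $\chi_\infty:=1-\sum_{i\in I}\chi_i$. The balls $D_i:=B_{2a^2}(z_i)$ are at distance at least $ca$ from each other and, for $i\geq1$, from the origin.

\subsection{The distant part}

Let $\tau:=(a/A)^{1/2}$ and $\Phi(y):=\frac{1}{2a}e_1+a^{-1/2}\Theta_\tau y$. Then $p_a(\Phi(y))=\frac1{4a}-|y|^2$. The bubbles and the conical point act on the distant part through the even weight
\[
W(y):=(2a)^{n(\alpha-2M)}\chi_\infty(x)\,|x|^{n\alpha}\exp\Big(\sum_{i\in I}\cL f_i(x)\Big),\qquad x=\Phi(y).
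\]

\begin{lemma}\label{LW}
We have $0\leq W(y)\leq a^{-C}|\Phi(y)|^{n\alpha}$, and $\|W-1\|_*\to0$ as $a\to0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{fari}. If $|y|\leq a^{-1/4}$, then $2a|x|$ and $2a|x-z_i|$ are $1+O(a^{1/4})$. So $W=1+o(1)$ there, by \eqref{small} and \eqref{fari}. Since $s\alpha>-1$ and $\det D\Phi$ is a power of $a$, we have $\int e^{-|y|^2}|\Phi(y)|^{sn\alpha}dy\leq a^{-C}$. Therefore
\[
\int_{|y|>a^{-1/4}}e^{-s|y|^2}W^s\,dy\leq a^{-C}e^{-(s-1)a^{-1/2}}\to0 .\qedhere
\]
\end{proof}

Let $G$ and $\mathcal Z$ be given by Lemma \ref{Lres} for $(\mu,W)$. Define
\[
f_\infty(\Phi(y)):=\frac{\mu\,G(y)}{\det D\Phi},\qquad f:=f_\infty+\sum_{i\in I}f_i .
\]
Then $f_\infty\geq0$, $\int f_\infty=\mu$ and $\cL f_\infty(\Phi(y))=n\mu\ln a+\mu\cL_\tau G(y)$. The equation for $G$ becomes
\begin{equation}\label{finf}
f_\infty=\kappa\,\chi_\infty|x|^{n\alpha}e^{np_a+\cL f},\qquad
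\kappa:=\frac{(2a)^{n(\alpha-2M)}}{\mathcal Z\,a^{n\mu}\det D\Phi}\,\eps^n .
\end{equation}
In particular $a^C\leq\kappa\eps^{-n}\leq a^{-C}$.

The field acting on the $i$-th bubble is the even function
\[
h_i:=(\alpha-\theta_i)\ln|x|+p_a+\tfrac1n\cL(f-f_i),
\]
whose first term is absent for $i=0$.

\begin{lemma}\label{Lh}
For $i\in I$ we have $h_i\in C^2(D_i)$, $|h_i(z_i)|\leq C|\ln a|$, and
\begin{equation}\label{hest}
|\nabla h_i|\leq Ca^{-1},\qquad \big|D^2\big(h_i+A|x''|^2\big)\big|\leq Ca^{-2}\qquad\text{on }D_i .
\end{equation}
If $0\in I$, then $|\nabla h_0(0)|\leq C$. There is $b\in\C$ with $|b|\leq Ca$ such that
\begin{equation}\label{gradh}
\overline{\nabla h_i(z_i)}=S_i-2a\bar z_i-b+O(a^2|z_i|)\qquad\text{for }1\leq i\leq k .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\Phi^{-1}(z_i)|\leq Ca^{-1/2}$, Lemma \ref{Lres} gives $|\cL f_\infty(z_i)|\leq C|\ln a|$. Lemmas \ref{Lres} and \ref{LW} also give $f_\infty(x)\leq a^{-C}|x|^{n\alpha}e^{-2|y|^2}$ for $x=\Phi(y)$.

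If $|x|\leq1/(4a)$, then $|y|^2\geq1/(16a)$. So the restriction of $f_\infty$ to $B_{1/(4a)}$ has integral $O(e^{-c/a})$, and it is $O(e^{-c/a})$ pointwise on each $B_{3a^2}(z_i)$. Its potential is therefore $C^2$ on $D_i$, with first and second derivatives $O(e^{-c/a})$. The potential $nH$ of the rest of $f_\infty$ satisfies $|\nabla H|\leq Ca$ and $|D^2H|\leq Ca^2$ on $B_{1/(8a)}$. With $b:=-\overline{\nabla H(0)}$ we obtain
\[
\tfrac1n\overline{\nabla\cL f_\infty(z_i)}=-b+O(a^2|z_i|)+O(e^{-c/a}).
\]
By \eqref{small} and \eqref{fari}, the function $h_i-\frac1n\cL f_\infty$ equals
\[
(\alpha-\theta_i)\ln|x|+p_a-2\sum_{j\in I\setminus\{i\}}(1+\theta_j)\ln|x-z_j|
\]
up to an error $O(e^{-c/a})$ in $C^2(D_i)$. All claims now follow from Lemma \ref{Lconf}(i) and $Aa^2\leq a^{-1}$. Note that for $\alpha=1$ and $i\geq1$, the total coefficient of $\ln|x|$ is $1-4=\sigma$.
\end{proof}

\subsection{The fixed point map}

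We define a map $(q,\mu,(d_i),(g_i))\mapsto(\tilde q,\tilde\mu,(\tilde d_i),(\tilde g_i))$ from $\mathcal C$ to itself in four steps.

\smallskip
\emph{Step 1: the profiles.} Put
\[
w_i(y):=\chi(y/R_i)\exp\big(nh_i(z_i+\delta_iy)-nh_i(z_i)\big),
\]
extended by zero for $|y|\geq2R_i$. By \eqref{hest}, $|w_i-1|\leq C\min\{1,|y|/R_i\}$. Hence
\begin{equation}\label{west}
\|w_i-1\|_{\theta_i}\leq CR_i^{-\nu_{\theta_i}}\leq C\eps^{1/9}.
\end{equation}
Let $(\tilde F_i,\ell_i)$ be given by Lemma \ref{Lbub} for $w_i$. Then $\tilde g_i:=\eps^{-1/10}(\tilde F_i-U_{\theta_i})\in\mathcal B$. Note that $0\leq\tilde F_i\in C^1_c(B_{2R_i})$.

\smallskip
\emph{Step 2: the positions.} For $1\leq i\leq k$ let
\[
\eta_i:=-\frac{\int\tilde F_i\,\nabla(\ell_i\cdot Z)\,dy}{n\delta_i\int\tilde F_i\,dy}.
\]
By evenness, $\eta_i\in\C$. The matrix $\int\tilde F_i\,\partial_jZ_l$ is close to $\int U_0\partial_jZ_l=2n\int U_0Z_jZ_l$, which is a positive multiple of the identity. Thus
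\begin{equation}\label{etaell}
\eta_i=0\quad\Longrightarrow\quad\ell_i=0 .
\end{equation}
We insert the equation for $\tilde F_i$ into $\int\nabla\tilde F_i=0$. The self-interaction vanishes by \eqref{sym}, and the derivative of the cutoff contributes $O(R_i^{-7/2})$ by \eqref{bubest}. This gives
\[
n\delta_i\int\tilde F_i(y)\nabla h_i(z_i+\delta_iy)\,dy+\int\tilde F_i\,\nabla(\ell_i\cdot Z)\,dy=O(R_i^{-7/2}).
\]
Together with \eqref{hest} we find
\[
\eta_i=\nabla h_i(z_i)+O\big(a^{-3}\delta_i+a^{-7}\delta_i^{5/2}\big)=\nabla h_i(z_i)+O(e^{-c/a}).
\]
By \eqref{gradh} and $|z_i|\geq ca$, the numbers $\omega_i:=S_i-\bar\eta_i$ satisfy the hypothesis of Lemma \ref{Lconf}(ii). We define $\tilde q\in\cQ_a$ by \eqref{qtilde}.

\smallskip
\emph{Step 3: the scales.} Define $\tilde d_i>0$ by
\begin{equation}\label{dtilde}
\tilde d_i^{\,n(1+\theta_i)}:=\kappa_{\theta_i}^{-1}\,\kappa\eps^{-n}\,e^{nh_i(z_i)}\,\delta_i^{2n(1+\theta_i-m_i)} .
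\end{equation}
By \eqref{small}, \eqref{finf} and Lemma \ref{Lh}, we have $a^{C_0}\leq\tilde d_i\leq a^{-C_0}$ for some $C_0\geq1$ independent of $K$. We fix $K:=C_0$.

\smallskip
\emph{Step 4: the distant mass.} Let $\tilde\mu$ be the point of $J$ closest to
\[
\hat\mu:=M+\mu_*-\sum_{i\in I}m_i .
\]

\begin{lemma}\label{Lfix}
For small $a$ this map has a fixed point. At any fixed point, $\ell_i=0$ for all $i\in I$, and $f=\kappa|x|^{n\alpha}e^{np_a+\cL f}$.
\end{lemma}

\begin{proof}
Fix $a$. The set $\mathcal C$ is nonempty, closed and convex. On it, $\eps$ and the $\delta_i$ stay in a compact subset of $(0,\infty)$. By Lemma \ref{LW} and dominated convergence, $W$ depends continuously on the point of $\mathcal C$ in the norm $\|\cdot\|_*$. By Lemma \ref{Lres}, so do $\kappa$ and $\cL f_\infty\in C_{\rm loc}(\R^n)$, and hence also $h_i(z_i)$ and $w_i\in\mathcal W_{\theta_i}$. Lemma \ref{Lbub} and the formulas above then show that the map is continuous.

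The functions $\tilde F_i$ are supported in a fixed ball and bounded in $C^1$, so they form a precompact subset of $Y$. All other components are finite-dimensional. Schauder's theorem gives a fixed point.

At a fixed point, $F_i=\tilde F_i$ and $q=\tilde q$. Evaluating \eqref{qtilde} at $z_i$ and using \eqref{stieltjes}, we get $S_i=\omega_i$, that is, $\eta_i=0$. So $\ell_i=0$ for $i\geq1$ by \eqref{etaell}, while $\ell_0=0$ by Lemma \ref{Lbub}. Next, $d_i=\tilde d_i$ and \eqref{dtilde} give
\[
\kappa\,e^{nh_i(z_i)}\delta_i^{\,n(1+\theta_i)-2nm_i}=\kappa_{\theta_i}.
\]
Hence, for $x=z_i+\delta_iy$,
\[
\kappa\,\chi_i|x|^{n\alpha}e^{np_a+\cL f}
=\kappa\,\chi_i|x|^{n\theta_i}e^{nh_i+\cL f_i}
=\delta_i^{-n}\kappa_{\theta_i}w_i|y|^{n\theta_i}e^{\cL F_i(y)}=f_i(x).
\]
Adding these identities to \eqref{finf} proves the last assertion.
\end{proof}

\subsection{The volume}

\begin{lemma}\label{Lvol}
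For small $a$, every fixed point satisfies $\hat\mu\in J$. Consequently $\mu=\hat\mu$ and $\int f=M+\mu_*$.
\end{lemma}

\begin{proof}
By \eqref{small}, $|\hat\mu-\mu_*|\leq C\eps^{1/10}<a$. This settles the case $\mu_*>0$.

Let $\mu_*=0$. Then $I\neq\emptyset$ and $A=a^{-3}$, and we must show that $\hat\mu\geq e^{-2/a}$. Insert $F_i=\kappa_{\theta_i}w_i|y|^{n\theta_i}e^{\cL F_i}$ into $\int\operatorname{div}(yF_i)=0$. By \eqref{sym} and \eqref{bubest} we obtain the Pohozaev identity
\[
m_i(m_i-1-\theta_i)=\delta_i\int F_i(y)\,y\cdot\nabla h_i(z_i+\delta_iy)\,dy+O(R_i^{-5/2}).
\]
Here $R_i^{-5/2}=a^{-5}\delta_i^{5/2}\leq\delta_i^2$. On the support of $F_i$, \eqref{hest} gives
\[
y\cdot\nabla h_i(z_i+\delta_iy)=y\cdot\nabla h_i(z_i)-2A\delta_i|y''|^2+O(a^{-2}\delta_i|y|^2).
\]
For $i\geq1$ we have $\int yF_i=0$. For $i=0$ we have $|\nabla h_0(0)|\leq C$ and, since $U_1$ is radial and $\nu_1=1$, \eqref{bubest} and \eqref{west} give $|\int yF_0|\leq Ca^{-2}\delta_0$. In either case,
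\[
m_i(m_i-1-\theta_i)=-2a^{-3}\delta_i^2\int|y''|^2F_i\,dy+O(a^{-2}\delta_i^2).
\]
The last integral tends to $\int|y''|^2U_{\theta_i}>0$. Hence $1+\theta_i-m_i\geq\delta_i^2\geq a^{2K}\eps^2$ for each $i\in I$. Summing over $i$, and using $\mu\geq e^{-2/a}$ and $n\geq3$, we conclude that
\[
\hat\mu\geq a^{2K}\mu^{2/n}e^{-1/(2a)}\geq a^{2K}e^{-11/(6a)}>e^{-2/a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemmas \ref{Lfix} and \ref{Lvol}, $f$ solves \eqref{int}. The function $\cL f$ is continuous and of logarithmic growth, so \eqref{ua} defines a solution $u_a$ of \eqref{main} with volume $\Lambda$. By \eqref{int}, $f$ has Gaussian decay. Therefore $\frac1n\cL f=-\frac{\Lambda}{\gamma_n}\ln|x|+o(1)$ at infinity, which is the stated expansion.

As $a\to0$, the integral of $f_\infty$ over $B_{1/(4a)}$ tends to zero. Also $F_i\to U_{\theta_i}$ in $Y$, $\delta_i\to0$ and $q\to q^0$. This gives \eqref{limit} for $\alpha\neq1$. For $\alpha=1$, a direct computation shows that $z^2q^0$ solves $zq''-(1+z)q'+Mq=0$. So it is a multiple of $L_M^{(-2)}$, and its double zero accounts for $f_0$, whose integral tends to $2$.
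\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\alpha$ is an integer and $\Lambda<\Lambda_1(1+\alpha)$, use Theorem B. In all other cases use Theorem \ref{T2}.
\end{proof}

\section{Appendix: Nondegeneracy of the radial profiles}

Part (i) of Lemma \ref{Lnd} is classical, and part (ii) follows from \cite[Theorem 1.3 and Corollary 1.1]{LLWY}. For completeness we prove all three parts together. As in \cite{LLWY}, we separate variables on the cylinder.

Let $U$ be one of $U_0,U_1,V$, so that
\begin{equation}\label{gen}
U=\mathrm{const}\cdot|y|^{n\theta}e^{-nb|y|^2+\cL U},\qquad(\theta,b)\in\{(0,0),(1,0),(0,1)\}.
\end{equation}
Write $y=e^t\omega$ with $\omega\in\mathbb S^{n-1}$, and put $\rho(t):=|\mathbb S^{n-1}|e^{nt}U(e^t\omega)$. Let $\E$ denote the average over $\omega$. Let $P_j$ be the zonal polynomial of degree $j$ on $\mathbb S^{n-1}$ with $P_j(1)=1$, and set
\[
k_j(t):=-n\,\E\big[P_j(\omega_1)\ln(\cosh t-\omega_1)\big],\qquad
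K_j\phi:=k_j*(\rho\phi),\qquad(\phi,\psi):=\int_\R\rho\,\phi\,\psi\,dt .
\]
Since $|e^t\omega-e^{\tilde t}\tilde\omega|^2=2e^{t+\tilde t}(\cosh(t-\tilde t)-\omega\cdot\tilde\omega)$, the Funk--Hecke formula gives
\begin{equation}\label{modes}
\cL(U\phi\,Y_j)=(K_j\phi)Y_j\quad(j\geq1),\qquad
\cL(U\phi)=K_0\phi-nt\,(\phi,1)+\mathrm{const},
\end{equation}
for $\phi=\phi(t)$ and spherical harmonics $Y_j$ of degree $j$. We call $\phi$ \emph{admissible} if it is continuous, $|\phi|\leq C(1+|t|)$ for some $C$, and $(\phi,1)=0$.

\begin{lemma}\label{Lk}
\begin{enumerate}
\item[(a)] $k_1>k_2>\dots>0$, and $k_2(t)<k_2(0)=\frac1{n-1}$ for $t\neq0$.
\item[(b)] $k_0\in C^1(\R)$, $|k_0'|<n$, and $-k_0''$ is a positive integrable function.
\item[(c)] $(\phi,K_1\phi)<(\phi,K_0\phi)$ for every admissible $\phi\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use $-\ln X=\int_0^\infty(e^{-rX}-e^{-r})\frac{dr}r$ and
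\[
\E[e^{r\omega_1}P_j(\omega_1)]=\Gamma(n/2)(2/r)^{n/2-1}I_{j+n/2-1}(r).
\]
The Bessel function $I_\nu(r)$ is positive and strictly decreasing in $\nu\geq0$ \cite[\S10.37]{DLMF}. So for $j\geq1$, $k_j(t)$ is positive and strictly decreasing in both $j$ and $|t|$.

The density of $\omega_1$ is proportional to $(1-x^2)^{(n-3)/2}$, and
\[
\frac{d^2}{dx^2}(1-x^2)^{(n+1)/2}=(n^2-1)P_2(x)(1-x^2)^{(n-3)/2}.
\]
Two integrations by parts give $k_2(0)=\frac n{n^2-1}\E[(1+\omega_1)^2]=\frac1{n-1}$.

(b) We have $k_0'=-n\E[\sinh t/(\cosh t-\omega_1)]$. The integrand is bounded by $(1-\omega_1^2)^{-1/2}$, which is integrable as $n\geq3$. So $k_0'$ is continuous, with limits $\mp n$ at $\pm\infty$. For $t\neq0$, the rule $\E[(1-\omega_1^2)\Psi'(\omega_1)]=(n-1)\E[\omega_1\Psi(\omega_1)]$ gives
\[
-k_0''=n\,\E\frac{1-\omega_1\cosh t}{(\cosh t-\omega_1)^2}
=n(n-2)\,\E\frac{\omega_1}{\cosh t-\omega_1}
=n(n-2)\,\E\frac{\omega_1^2}{\cosh^2t-\omega_1^2}>0 .
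\]

(c) We have $k_0-k_1=-n\E[(1-\omega_1)\ln(\cosh t-\omega_1)]$. For $\omega_1=\cos\vartheta$ with $0<\vartheta<\pi$,
\[
\ln\frac{\cosh t-\cos\vartheta}{1-\cos\vartheta}
=\sum_{l\in\mathbb Z}\ln\Big(1+\frac{t^2}{(\vartheta+2\pi l)^2}\Big)
=2\sum_{l\in\mathbb Z}\int_0^\infty(1-\cos rt)\,e^{-|\vartheta+2\pi l|r}\frac{dr}r .
\]
Since $\int\rho\phi=0$, it follows that $(\phi,(K_0-K_1)\phi)$ is the integral of $|\widehat{\rho\phi}(r)|^2$ against a positive weight.
\end{proof}

\begin{lemma}\label{Lrad}
Let $\phi$ be admissible and $\xi(t):=\rho(t)^{-1}\int_{-\infty}^t\rho\phi$. Then
\[
(\phi,\phi)-(\phi,K_0\phi)\geq\int_\R\rho\,\big(\xi'^2+4nb\,e^{2t}\xi^2\big)dt .
\]
\end{lemma}

\begin{proof}
Put $h:=-k_0''$. By \eqref{gen} and \eqref{modes}, $-(\ln\rho)''=4nbe^{2t}+h*\rho>0$. From $\rho\phi=(\rho\xi)'$ we get
\[
\rho\phi^2=\rho\,\xi'^2-\rho\,(\ln\rho)''\xi^2+(\rho'\xi^2)' .
\]
Log-concavity gives $\int_t^\infty\rho\leq\rho(t)^2/|\rho'(t)|$ for large $t$. By the Cauchy--Schwarz inequality, $|\rho'|\xi^2\leq\int_t^\infty\rho\phi^2\to0$ as $t\to\infty$, and the same argument applies at $-\infty$. Hence
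\[
(\phi,\phi)=\int\rho\,\big(\xi'^2+4nbe^{2t}\xi^2+(h*\rho)\xi^2\big)dt .
\]
On the other hand, integrating by parts twice,
\[
(\phi,K_0\phi)=\iint h(t-\tilde t)\,\rho(t)\rho(\tilde t)\,\xi(t)\xi(\tilde t)\,dt\,d\tilde t
\leq\int\rho\,(h*\rho)\,\xi^2dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lnd}]
Suppose first that $b=0$. The function $U^\delta:=\delta^{-n}U(\cdot/\delta)$ satisfies $U^\delta=\kappa_\theta\delta^{n(1+\theta)}|y|^{n\theta}e^{\cL U^\delta}$. Differentiating at $\delta=1$, we see that $g_0:=\operatorname{div}(yU)\in Y$ satisfies
\begin{equation}\label{dil}
g_0-U\cL g_0=-n(1+\theta)U .
\end{equation}
Multiplying by $\cL g$ and integrating gives $\int g=0$.

Thus $\int g=0$ in all three cases. Let $\phi(t)$ be the coefficient of a spherical harmonic of degree $j$ in $g/U=\cL g+\mathrm{const}$. It is continuous and grows at most linearly.

\smallskip
\textbf{Case (i):} $j=0$. Then $\phi$ is admissible and $\phi=K_0\phi+\mathrm{const}$, so the left side in Lemma \ref{Lrad} vanishes. If $b=1$, this gives $\xi=0$. If $b=0$, then $\xi$ is constant, so the radial part of $g$ is a multiple of $g_0$. By \eqref{dil} this multiple is zero.

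\smallskip
\textbf{Case (ii):} $j\geq1$ and $\theta=0$. Here $\phi=K_j\phi$. The function $\psi:=-\omega\cdot\nabla\ln U$ is positive, by \eqref{modes} and $|k_0'|<n$. Differentiating \eqref{gen} in $y_1$ gives $\psi=K_1\psi+2nbe^t$. Therefore
\[
(\psi,|\phi|)\leq(\psi,K_j|\phi|)=(K_j\psi,|\phi|)\leq(\psi,|\phi|).
\]
Unless $b=0$ and $j=1$, we have $K_j\psi<\psi$ everywhere, and so $\phi=0$. If $b=0$ and $j=1$, equality in the first step shows that $\phi$ does not change sign. The same applies to $\phi-\beta\psi$ for every $\beta\in\R$. Choosing $\beta$ with $(\phi-\beta\psi,1)=0$ gives $\phi=\beta\psi$. These modes are the derivatives $\partial_lU_0$.

\smallskip
\textbf{Case (iii):} $j\geq1$ and $\theta=1$. Here $\phi=K_j\phi$ and $\int\rho=2$. Suppose that $\phi\neq0$. If $j\geq2$, Lemma \ref{Lk}(a) gives $(|\phi|,1)<\frac2{n-1}(|\phi|,1)$, which is impossible for $n\geq3$.

Let $j=1$. Multiplying $\partial_lU=U(\cL\partial_lU+ny_l/|y|^2)$ by $\cL g$ and integrating gives $\int g\,y_l/|y|^2=0$ for all $l$. Hence $(\phi,e^{-t})=0$, so $\phi$ changes sign. From $\phi=K_1\phi$ we get $(\phi^\pm,K_1\phi^\pm)=(\phi^\pm,\phi^\pm)+(\phi^+,K_1\phi^-)$. Thus every $\varphi=\beta_+\phi^++\beta_-\phi^-$ satisfies
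\[
(\varphi,K_1\varphi)=(\varphi,\varphi)+(\beta_++\beta_-)^2(\phi^+,K_1\phi^-)\geq(\varphi,\varphi).
\]
Some nonzero $\varphi$ of this form is admissible. This contradicts Lemmas \ref{Lk}(c) and \ref{Lrad}.
\end{proof}

\end{document}
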